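\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\CA}{{\mathcal{C}_A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\addtocounter{section}{-1}

\begin{document}

\title{Cluster-tilted algebras and dimension vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two indecomposable $\tau$-rigid modules over an arbitrary cluster-tilted algebra are isomorphic as soon as they have the same dimension vector. This answers a question of Buan, Marsh and Reiten. The proof cuts the modules along a local slice and compares the pieces in the root system of a hereditary algebra.
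\end{abstract}

\keywords{Cluster-tilted algebra, local slice, $\tau$-rigid module, dimension vector, $f$-vector}
\subjclass[2020]{16G20, 13F60}

\maketitle

\section{Introduction}

The cluster category $\CA$ of a hereditary algebra $A=kQ$ was constructed in \cite{BMRRT}. Its indecomposable rigid objects correspond to the cluster variables of the cluster algebra of $Q$, and its tilting objects to the clusters \cite{CK}. Choosing an initial cluster thus amounts to choosing a cluster-tilted algebra $B=\End_\CA\tilde T$, see \cite{BMR1}. The other cluster variables then correspond to the indecomposable $B$-modules $M$ which are \emph{$\tau$-rigid}, that is, satisfy $\Hom_B(M,\tau_BM)=0$, see \cite{AIR}.

If $B$ is hereditary, such a module is determined by its dimension vector, because it has an open orbit in an irreducible variety. The module varieties of a cluster-tilted algebra are usually reducible, so this argument is not available. Whether the conclusion still holds is a question going back to Buan, Marsh and Reiten \cite{BMR2}, see also the introduction of \cite{FG1}. Geng and Peng \cite{GP} and Ringel \cite{R} gave a positive answer in Dynkin type. Assem and Dupont \cite{AD} treated transjective modules and cluster-concealed algebras, and Fu and Geng \cite{FG1} settled the Euclidean type. These results leave open the case where $A$ is wild and $\tilde T$ has regular summands. Our purpose is to answer the question in general.

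\begin{mainthm}
Let $B$ be a cluster-tilted algebra over an algebraically closed field. Two indecomposable $\tau$-rigid $B$-modules with the same dimension vector are isomorphic.
\end{mainthm}

We start from the idea of Assem, Br\"ustle and Schiffler \cite{ABS2} that a local slice $\Sigma$ in $\md B$ lifts to a section in the derived category, and thereby presents $B$ as the relation-extension \cite{ABS1} of the tilted algebra $C=B/\Ann_B\Sigma$. This cuts a $B$-module into two $C$-modules, one on each side of $\Sigma$, and both come from a hereditary algebra. When two modules have the same dimension vector, their halves differ by a single vector $v$ of the root lattice. We show that a non-zero $v$ would be a sum of imaginary roots, and we construct another imaginary root which pairs with $v$ in an impossible way. This last construction uses a duality of bimodules which Ringel \cite{R} exploited for preprojective tilting modules, together with a trace argument of Crawley-Boevey \cite{CB3}.

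As a consequence, in the cluster algebra of an acyclic quiver, and with respect to any initial seed, the non-initial cluster variables are determined by their $f$-vectors. This fails for certain cluster algebras from surfaces \cite{GY}; in general, one knows that the whole Newton polytope of the $F$-polynomial suffices \cite{Cao}. We also obtain, for all acyclic quivers and all initial seeds, the conjecture of Gyoda and Yurikusa \cite{GY} that a cluster is determined by its $F$-matrix. That conjecture was proved in \cite{GY} for surfaces and in \cite{G} for finite type and rank two.

In Dynkin type, the theorem remains true for decomposable $\tau$-rigid modules \cite{FG2}. We show that this stronger statement fails in every wild type with at least three vertices.

The paper is arranged as follows. Section 1 collects what we need about roots and general representations. In Section 2, we give a numerical condition under which one of two exceptional modules is a submodule or a quotient of the other. Section 3 studies the two halves of a module and contains the proof of the theorem. Section 4 deals with decomposable modules.

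\section{Preliminaries on representations of quivers}

\subsection{Notation}
Algebras are connected and finite dimensional over an algebraically closed field $k$, modules are finite dimensional, and $D=\Hom_k(-,k)$. Our reference for Auslander-Reiten theory and tilting theory is \cite{ASS}.

Let $A=kQ$, where $Q$ is a finite acyclic quiver. We view $A$-modules as representations of $Q$, and write $[M]\in\mathbb{Z}^{Q_0}$ for the dimension vector of $M$. The Euler form is
\[
\eu{[M]}{[N]}=\dim\Hom_A(M,N)-\dim\Ext^1_A(M,N).
\]
We set $(a,b)=\eu ab+\eu ba$ and $q(a)=\eu aa$, and omit the square brackets inside these forms. The Coxeter transformation $\Phi$ is defined by $\eu ab=-\eu b{\Phi a}$. It preserves the Euler form, and $\Phi[M]=[\tau M]$ if $M$ has no non-zero projective summand. The Auslander-Reiten formulas read
\[
D\Hom_A(\tau^{-1}N,M)\cong\Ext^1_A(M,N)\cong D\Hom_A(N,\tau M).
\]
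Since $A$ is hereditary, we have the following property.
\begin{itemize}
\item[(H)] If $\Ext^1_A(M,N)=0$, then $\Ext^1_A(M',N')=0$ for every submodule $M'$ of $M$ and every quotient $N'$ of $N$.
\end{itemize}

A module $M$ is \emph{rigid} if $\Ext^1_A(M,M)=0$ or, equivalently, if its orbit is open in the affine space of representations of dimension vector $[M]$. Thus rigid modules with the same dimension vector are isomorphic, and a non-zero rigid module $M$ has $q(M)>0$. An indecomposable rigid module is called \emph{exceptional}. Its endomorphism algebra is $k$, by \cite{HR}.

\subsection{Roots}
Let $W$ be the Weyl group of $Q$ and let $e_i$, for $i\in Q_0$, be the simple roots. We use the following facts from \cite{K1}. The set of roots is $W$-stable. Each root is positive or negative and has connected support. The positive roots are the dimension vectors of the indecomposable modules. A root $\rho$ is \emph{real} if $q(\rho)=1$, and then the reflection $\sigma_\rho(z)=z-(z,\rho)\rho$ belongs to $W$. Otherwise $q(\rho)\le0$ and $\rho$ is \emph{imaginary}. The set of positive imaginary roots is $W$-stable. Each element of $W$ makes only finitely many positive roots negative.

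\begin{lem}\label{lem cone}
Let $v\neq0$ be a sum of positive imaginary roots and let $w$ be a positive rational multiple of a positive imaginary root. Assume that $w+2v$ is a rational multiple of a root and that $(w,v)\geq-q(v)$. Then $\eu wv=0$.
\end{lem}

\begin{proof}
All $W$-translates of $v$ and of $w$ have non-negative coordinates. Choose $g\in W$ such that the sum of the coordinates of $gv$ is minimal. Then $(gv,e_i)\le0$ for all $i$. Hence $(w,v)=(gw,gv)\le0$ and $2q(v)=(gv,gv)\le0$. By hypothesis, both numbers must vanish. Therefore $(gv,e_i)=0$ for each $i$ in the support $\Delta$ of $g(w+2v)$.

The quiver $\Delta$ is connected, and $gv$ is a non-zero non-negative radical vector for it. So $\Delta$ is Euclidean, and its quadratic form is positive semidefinite with radical of rank one. Since $q(gw)\le0$, the vectors $gw$ and $gv$ are proportional. Hence $\eu wv$ is a multiple of $q(v)=0$.
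\end{proof}

\subsection{General representations}
For a fixed module $M$, each of the conditions $\Hom_A(M,V)=0$ and $\Ext^1_A(M,V)=0$ is open on the space of representations $V$ of a given dimension vector. We also need the following known results.

\begin{prop}\label{prop general}
Let $k=\CC$ and $v\in\mathbb{N}^{Q_0}$.
\begin{itemize}
\item[(a)] Every $V$ in some dense open set of representations of dimension vector $v$ is a direct sum of indecomposable modules $V_j$ such that $\eu{V_i}{V_j}\geq0$ for $i\neq j$.
\item[(b)] Let $M$ be a module such that $\eu Sv\geq0$ for all submodules $S$ of $M$. Then every module of dimension vector $[M]+v$ has a quotient of dimension vector $v$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is a property of Kac's canonical decomposition \cite{K2}: the generic value of $\dim\Ext^1$ between two different terms is zero.

For (b), let $a=[M]$. By \cite[Theorem 5.4]{S}, the generic value $\operatorname{ext}(a,v)$ is the maximum of $-\eu{a'}v$ over those $a'$ which occur as the dimension vector of a submodule of every module of dimension vector $a$. Thus $\operatorname{ext}(a,v)=0$. By \cite[Theorem 3.3]{S}, every module of dimension vector $a+v$ then has a submodule of dimension vector $a$.
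\end{proof}

\section{Morphisms between exceptional modules}

In this section, $k=\CC$. Let $\overline Q$ be obtained from $Q$ by adding a reverse arrow $a^*$ for each arrow $a$. For $a$ in $Q$, set $a^{**}=a$, $\epsilon(a)=1$ and $\epsilon(a^*)=-1$. Given $\lambda\in\CC^{Q_0}$, a module over the \emph{deformed preprojective algebra} $\Pi^\lambda$ is a representation $M$ of $\overline Q$ such that
\[
\sum_{a\colon j\to i}\epsilon(a)M_aM_{a^*}=\lambda_i\,1_{M_i}
\]
for each vertex $i$, the sum being over the arrows of $\overline Q$ ending at $i$. Taking traces gives $\lambda\cdot[M]=0$. Conversely, an indecomposable $A$-module $M$ with $\lambda\cdot[M]=0$ extends to a $\Pi^\lambda$-module \cite[Theorem 3.3]{CB3}.

Let $P$ be a subspace of $\mathbb{Q}^{Q_0}$. We call $\lambda$ \emph{generic for} $P$ if $P=\{z\in\mathbb{Q}^{Q_0}\mid\lambda\cdot z=0\}$. Such a $\lambda$ exists because $\CC$ has infinite dimension over $\mathbb{Q}$.

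The next lemma is well known; the argument is that of \cite[Lemma 1]{CB2}.

\begin{lem}\label{lem CB}
If $M,N$ are $\Pi^\lambda$-modules, then
\[
\dim\Hom_{\Pi^\lambda}(M,N)+\dim\Hom_{\Pi^\lambda}(N,M)\geq(M,N).
\]
\end{lem}

\begin{proof}
Consider the complex
\[
\bigoplus_i\Hom_\CC(M_i,N_i)\xrightarrow{d^0}\bigoplus_{a\colon j\to i}\Hom_\CC(M_j,N_i)\xrightarrow{d^1}\bigoplus_i\Hom_\CC(M_i,N_i),
\]
where $a$ runs through the arrows of $\overline Q$ and
\[
d^0(g)_a=N_ag_j-g_iM_a,\qquad d^1(h)_i=\sum_{a\colon j\to i}\epsilon(a)(N_ah_{a^*}+h_aM_{a^*}).
\]
Its Euler characteristic is $(M,N)$. The kernel of $d^0$ is $\Hom_{\Pi^\lambda}(M,N)$, and the trace pairing identifies the dual of the cokernel of $d^1$ with $\Hom_{\Pi^\lambda}(N,M)$.
\end{proof}

The following proposition resembles the lemma of Happel and Ringel \cite[4.1]{HR}, but it assumes no vanishing of extensions between the two modules. The sequence of roots in its proof is the one underlying the dominance order of Brink and Howlett \cite{BH}.

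\begin{prop}\label{prop mono}
Let $X,Y$ be non-isomorphic exceptional $A$-modules such that $(X,Y)\geq2$. Then one of them is isomorphic to a submodule or to a quotient of the other.
\end{prop}

\begin{proof}
The distinct positive real roots $[X]$ and $[Y]$ span a plane $P$. Choose $\lambda$ generic for $P$ and extend $X$ and $Y$ to $\Pi^\lambda$-modules. By Lemma \ref{lem CB}, after exchanging $X$ and $Y$ if necessary, there is a non-zero morphism of $\Pi^\lambda$-modules $Y\to X$. Denote its kernel, image and cokernel by $K$, $I$ and $L$. Since $\lambda\cdot[I]=0$, we have
\[
[I]=p[Y]+p'[X]\qquad\text{with }p,p'\in\mathbb{Q}.
\]
From now on we only use the underlying $A$-modules. We assume that $K\neq0$ and $L\neq0$, and derive a contradiction.

By (H), we have $\eu YI>0$ and $\eu IX>0$. Since $I$ is a proper quotient of $Y$ and a proper submodule of $X$, and these two modules have only scalar endomorphisms, $\Hom_A(I,Y)=0=\Hom_A(X,I)$. So $\eu IY\le0$ and $\eu XI\le0$. Setting $\omega=\eu YX-\eu XY$, we get
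\[
p'\omega=\eu YI-\eu IY>0,\qquad p\,\omega=\eu IX-\eu XI>0.
\]
Thus $p$ and $p'$ have the same sign. As $[I]$ is a dimension vector, both are positive.

Let $d=(X,Y)$. Define $\rho_j$, for $j\in\mathbb{Z}$, by
\[
\rho_0=[Y],\qquad\rho_1=[X],\qquad\rho_{j-1}+\rho_{j+1}=d\rho_j.
\]
By induction, $(\rho_j,\rho_{j+1})=d$ and $\rho_{j\pm1}=-\sigma_{\rho_j}(\rho_{j\mp1})$, so all $\rho_j$ are real roots. Since $d\geq2$, the recursion shows that $(\rho_i,\rho_j)\geq2$ for all $i,j$. It also shows that, in the basis $\rho_0,\rho_1$, the coefficient of $\rho_1$ in $\rho_j$ increases strictly with $j$, while that of $\rho_0$ decreases strictly. In particular, the $\rho_j$ are pairwise distinct. Moreover, $\sigma_{\rho_0}(\rho_j)=-\rho_{-j}$. Because $\sigma_{\rho_0}$ makes only finitely many positive roots negative, some $\rho_j$ is negative.

Suppose that $j<0$. Write $[K]=(1-p)\rho_0-p'\rho_1$ as $a\rho_0+b\rho_j$. The coefficient of $\rho_1$ in $\rho_j$ is negative, so $b>0$. Since $[K]$ is positive and $\rho_j$ is negative, also $a>0$. Thus both $[K]$ and $[I]$ are positive combinations of some of the $\rho_i$. The integers $q(K)$, $q(I)$ and $(K,I)$ are therefore positive. But their sum is $q(Y)=1$, a contradiction.

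If $j>1$, then in the same way $[L]=-p\rho_0+(1-p')\rho_1$ is a positive combination of $\rho_1$ and $\rho_j$, and we contradict $q(I)+q(L)+(I,L)=q(X)=1$.
\end{proof}

\section{Cutting modules along a local slice}

\subsection{Choice of the slice}\label{sect slice}
Let $\tilde T=\bigoplus_{i=1}^n\tilde T_i$ be a basic tilting object in $\CA$, with the $\tilde T_i$ indecomposable, and let $B=\End_\CA\tilde T$. By \cite{BMR1} and \cite[Theorem 4.1]{AIR}, the functor $\Ext^1_\CA(\tilde T,-)=\Hom_\CA(\tilde T,\tau-)$ induces a bijection, on isomorphism classes, from the rigid objects having no non-zero summand in $\add\tilde T$ to the $\tau$-rigid $B$-modules. Indecomposable objects correspond to indecomposable modules.

The indecomposable objects of $\CA$ are represented by the indecomposable $A$-modules and the indecomposable summands $P_j[1]$ of $A[1]$. For modules $X,Y$, we have by \cite{BMRRT}
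\begin{equation}\label{eq ext}
\Ext^1_\CA(X,Y)\cong\Ext^1_A(X,Y)\oplus D\Ext^1_A(Y,X),\qquad\Ext^1_\CA(P_j[1],X)\cong X_j.
\end{equation}
Given a basic tilting $A$-module $T=\bigoplus_{i=1}^nT_i$, we accordingly set
\[
d_i(X)=\dim\Ext^1_A(T_i,X)+\dim\Ext^1_A(X,T_i).
\]

\begin{lem}\label{lem slice}
Assume that $A$ is representation-infinite, and let $M,N$ be indecomposable $\tau$-rigid $B$-modules. Then there exist a tilting $A$-module $T$ and exceptional $A$-modules $X,Y\notin\add T$ such that $B\cong\End_\CA T$, $M\cong\Ext^1_\CA(T,X)$ and $N\cong\Ext^1_\CA(T,Y)$. The dimension vectors of $M$ and $N$ are $(d_i(X))_i$ and $(d_i(Y))_i$.
\end{lem}

\begin{proof}
Let $\tilde X,\tilde Y$ be the rigid objects corresponding to $M,N$. The transjective component of $\CA$ is of the form $\mathbb{Z}Q$, so the sections $\tau^j(A[1])$ are pairwise disjoint. One of them contains no summand of $\tilde T\oplus\tilde X\oplus\tilde Y$. After applying the autoequivalence $\tau^{-j}$, these three objects are represented by modules. The statement now follows from \eqref{eq ext}.
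\end{proof}

In the language of \cite{ABS2}, we have chosen a local slice $\Sigma=\add\Hom_A(T,DA)$ in $\md B$ which contains neither $M$ nor $N$. The corresponding tilted algebra is $C=B/\Ann_B\Sigma\cong\End_AT$, and there is an exact sequence of $B$-modules
\[
0\to\Ext^1_A(T,X)\to M\to\Hom_A(T,\tau X)\to0,
\]
whose end terms are $C$-modules lying on the two sides of $\Sigma$. We shall work with the $A$-modules which correspond to these terms under the tilting theorem. They are the modules $fX$ and $\tau rX$ below.

\subsection{The two halves of a module}
Until the end of Subsection \ref{sect compare}, we let $k=\CC$ and fix a basic tilting $A$-module $T$.

\begin{defn}
Let $X$ be an $A$-module. Denote by $tX$ the sum of the images of all morphisms $T\to X$, and by $rX$ the intersection of the kernels of all morphisms $X\to T$. Set $fX=X/tX$ and $cX=X/rX$. We call $rX$ and $fX$ the \emph{halves} of $X$, and the composition $\varphi_X\colon rX\to X\to fX$ its \emph{gluing morphism}.
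\end{defn}

These constructions are functorial. The module $tX$ is generated by $T$, and $cX$ is cogenerated by $T$.

\begin{lem}\label{lem halves}
Let $X,Y$ be $A$-modules.
\begin{itemize}
\item[(a)] $\Hom_A(tX,fY)=0$, $\Hom_A(rX,cY)=0$ and $\Ext^1_A(cX,tY)=0$.
\item[(b)] $d_i(X)=-\eu{T_i}{fX}-\eu{rX}{T_i}$ for all $i$.
\item[(c)] If $R$ is a quotient of $rX$, then $R$ has no non-zero projective summand, $\Hom_A(\tau R,fY)=0$ and $\Ext^1_A(cY,\tau R)=0$.
\item[(d)] If $X$ is rigid, then $\eu{tX}{fX}=0=\eu{rX}{cX}$, and both halves of $X$ are rigid.
\end{itemize}
\end{lem}

\begin{proof}
By (H), the groups $\Ext^1_A(T,tX)$, $\Ext^1_A(cX,T)$ and $\Ext^1_A(cX,tY)$ vanish. The long exact sequences then give
\[
\begin{aligned}
\Hom_A(T,fX)&=0,&\qquad\Ext^1_A(T_i,X)&\cong\Ext^1_A(T_i,fX),\\
\Hom_A(rX,T)&=0,&\Ext^1_A(X,T_i)&\cong\Ext^1_A(rX,T_i).
\end{aligned}
\]
This proves (a) and (b).

(c) We have $\Hom_A(R,T)=0$. As $T$ is sincere, $R$ has no non-zero projective summand. Also $\Ext^1_A(T,\tau R)\cong D\Hom_A(R,T)=0$, so $\tau R$ is generated by the tilting module $T$. Both vanishing statements follow as in (a).

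(d) By (H), $\Ext^1_A(tX,fX)=0=\Ext^1_A(rX,cX)$. With (a), this gives the equalities. Finally, the outer terms vanish in the exact sequences
\[
\begin{gathered}
\Hom_A(tX,fX)\to\Ext^1_A(fX,fX)\to\Ext^1_A(X,fX),\\
\Hom_A(rX,cX)\to\Ext^1_A(rX,rX)\to\Ext^1_A(rX,X).
\end{gathered}
\]
\end{proof}

\begin{lem}\label{lem lift}
Let $a\colon rY\to rX$ and $b\colon fY\to fX$ satisfy $\varphi_Xa=b\varphi_Y$. Then some morphism $Y\to X$ induces both $a$ and $b$.
\end{lem}

\begin{proof}
Write $\iota_X\colon rX\to X$ and $\pi_X\colon X\to fX$ for the canonical maps, and similarly for $Y$. The obstruction to extending $\iota_Xa$ to $Y$ lies in $\Ext^1_A(cY,X)$. This group embeds in $\Ext^1_A(cY,fX)$, because $\Ext^1_A(cY,tX)=0$. The image of the obstruction is zero, because $\pi_X\iota_Xa$ extends to $b\pi_Y$. So $\iota_Xa$ extends to some $h\colon Y\to X$.

The morphism $b\pi_Y-\pi_Xh$ vanishes on $rY$, hence factors through $cY$. Using $\Ext^1_A(cY,tX)=0$ again, we write it as $\pi_Xh'$, where $h'\colon Y\to X$ vanishes on $rY$. Then $h+h'$ induces $a$ and $b$.
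\end{proof}

\begin{lem}\label{lem exc}
Let $X\notin\add T$ be exceptional.
\begin{itemize}
\item[(a)] $rX\oplus fX\neq0$ and $\Hom_A(cX,tX)=0$. If $fX\neq0$, then also $\Hom_A(rX,tX)=0$.
\item[(b)] $q(rX)+q(fX)-\eu{rX}{fX}=1$.
\item[(c)] The linear map
\[
\partial\colon\End_A(rX)\times\End_A(fX)\to\Hom_A(rX,fX),\qquad(a,b)\mapsto\varphi_Xa-b\varphi_X,
\]
has kernel $\CC(1,1)$. The orbit of $\varphi_X$ under $\Aut(rX)\times\Aut(fX)$ is open in $\Hom_A(rX,fX)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If both halves were zero, then $T\oplus X$ would be rigid by Lemma \ref{lem halves} (b), so that $X\in\add T$. Hence an endomorphism of the form $X\to cX\to tX\to X$ is not invertible, and so is zero. Since $\Ext^1_A(cX,tX)=0$, a morphism $rX\to tX$ extends to a morphism $X\to tX$. The latter is zero if $tX\neq X$.

(b) By bilinearity,
\[
\eu XX=\eu X{fX}+\eu{rX}X-\eu{rX}{fX}+\eu{cX}{tX}.
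\]
The first two terms equal $q(fX)$ and $q(rX)$, by Lemma \ref{lem halves} (d). The last one is zero, by (a) and Lemma \ref{lem halves} (a).

(c) The first assertion follows from Lemma \ref{lem lift} and $\End_AX=\CC$. Since the halves are rigid, the orbit of $\varphi_X$ thus has dimension $q(rX)+q(fX)-1=\eu{rX}{fX}$. This is the dimension of $\Hom_A(rX,fX)$, because $\Ext^1_A(rX,fX)=0$ by (H).
\end{proof}

\subsection{Construction of a root}
To a module $X$, we attach the vector
\[
w_X=[\tau rX]+[fX]=\Phi[rX]+[fX].
\]

\begin{lem}\label{lem root}
If $X\notin\add T$ is exceptional, then $w_X$ is a positive rational multiple of a positive root.
\end{lem}

\begin{proof}
Since $rX$ has no non-zero projective summand, $\tau$ identifies $\End_A(rX)$ with $\End_A(\tau rX)$, and we have a bimodule isomorphism
\[
\Ext^1_A(fX,\tau rX)\cong D\Hom_A(rX,fX).
\]
Also $w_X\neq0$, by Lemma \ref{lem exc} (a). Choose $\lambda$ generic for the line $\mathbb{Q}w_X$, and define a linear form on $\End_A(rX)\times\End_A(fX)$ by
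\[
\theta(a,b)=\sum_{i\in Q_0}\lambda_i\bigl(\operatorname{tr}(\tau a)_i+\operatorname{tr}b_i\bigr).
\]
We have $\theta(1,1)=\lambda\cdot w_X=0$. By Lemma \ref{lem exc} (c), there is a linear form $\xi$ on $\Hom_A(rX,fX)$ such that $\theta=\xi\partial$. We regard $\xi$ as the class of an extension
\[
0\to\tau rX\to E\to fX\to0.
\]

Let $\gamma$ be an idempotent endomorphism of $E$ with indecomposable image $E'$. Since $\Hom_A(\tau rX,fX)=0$, it induces endomorphisms $\tau a$ and $b$ of the end terms. The pushout of $\xi$ along $\tau a$ then equals its pullback along $b$. In other words, $\xi(\psi a)=\xi(b\psi)$ for all $\psi\colon rX\to fX$. Taking $\psi=\varphi_X$, we obtain
\[
\lambda\cdot[E']=\sum_i\lambda_i\operatorname{tr}\gamma_i=\theta(a,b)=\xi(\varphi_Xa-b\varphi_X)=0.
\]
So the positive root $[E']$ is proportional to $w_X$.
\end{proof}

\subsection{Comparing two modules}\label{sect compare}
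In this subsection, $X$ and $Y$ are exceptional modules, not in $\add T$, such that $d_i(X)=d_i(Y)$ for all $i$. We set
\[
u=[rX]-[rY],\qquad v=[fX]-[fY].
\]
The vectors $[T_i]$ form a basis of $\mathbb{Z}^{Q_0}$. By Lemma \ref{lem halves} (b), our hypothesis therefore says that
\begin{equation}\label{eq main}
\eu zv+\eu uz=0\qquad\text{for all }z\in\mathbb{Z}^{Q_0}.
\end{equation}
Equivalently, $v=\Phi u$. In particular,
\begin{equation}\label{eq cons}
q(u)=q(v)=-\eu uv,\qquad w_X=w_Y+2v.
\end{equation}

\begin{lem}\label{lem ineq}
The following inequalities hold.
\begin{itemize}
\item[(a)] $q(v)\le0$.
\item[(b)] $(X,Y)\geq2$.
\item[(c)] $(w_Y,v)\geq-q(v)$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem halves} (a), the integers
\[
\varepsilon=-\eu{tY}{fX}-\eu{rX}{cY},\qquad\varepsilon'=-\eu{tX}{fY}-\eu{rY}{cX}
\]
are non-negative. We apply \eqref{eq main} to $z=[Y]$, written as $[tY]+[fY]$ in the first term and as $[rY]+[cY]$ in the second. We do the same for $z=[X]$. By Lemma \ref{lem halves} (d), this yields
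\begin{equation}\label{eq eps}
\eu{fY}v+\eu u{rY}=\varepsilon,\qquad\eu{fX}v+\eu u{rX}=-\varepsilon'.
\end{equation}
Subtracting, we get $2q(v)=q(v)+q(u)=-\varepsilon-\varepsilon'$. This proves (a).

(b) Let $x=[X]-[Y]$. By \eqref{eq main} and \eqref{eq cons},
\[
\eu{x-u}{x-v}=q(x)+\eu uv=q(x)-q(v).
\]
Now $x-u=[cX]-[cY]$ and $x-v=[tX]-[tY]$. By Lemmas \ref{lem halves} (a) and \ref{lem exc} (a), the left-hand side equals
\[
-\dim\Hom_A(cX,tY)-\dim\Hom_A(cY,tX).
\]
Hence $2-(X,Y)=q(x)\le q(v)\le0$.

(c) Subtracting the identity of Lemma \ref{lem exc} (b) for $Y$ from that for $X$ gives
\[
(rY,u)+(fY,v)+q(u)+q(v)-\eu uv-\eu{rY}v-\eu u{fY}=0.
\]
Since $(rY,u)=(\Phi[rY],v)$, the first two terms add up to $(w_Y,v)$. The next three contribute $3q(v)$, by \eqref{eq cons}. The last two contribute $\eu u{rY}+\eu{fY}v=\varepsilon$, by \eqref{eq main} and \eqref{eq eps}. Therefore
\[
(w_Y,v)=-3q(v)-\varepsilon=-q(v)+\varepsilon'.\qedhere
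\]
\end{proof}

\begin{lem}\label{lem zero}
If $v=0$, then $X\cong Y$.
\end{lem}

\begin{proof}
In this case $u=0$ as well. Since the halves are rigid, $rX\cong rY$ and $fX\cong fY$. Under these identifications, $\varphi_X$ and $\varphi_Y$ have open orbits in the same vector space, by Lemma \ref{lem exc} (c). These orbits coincide, so there are isomorphisms $a\colon rY\to rX$ and $b\colon fY\to fX$ such that $\varphi_Xa=b\varphi_Y$.

By Lemma \ref{lem lift}, the pairs $(a,b)$ and $(a^{-1},b^{-1})$ are induced by morphisms $h\colon Y\to X$ and $h'\colon X\to Y$. The scalar $hh'$ induces the identity on $rX\oplus fX\neq0$, so $hh'=1_X$. Similarly, $h'h=1_Y$.
\end{proof}

\begin{lem}\label{lem imag}
Assume that $v\neq0$ and that $Y$ is a submodule of $X$.
\begin{itemize}
\item[(a)] $\eu Sv\geq0$ for every submodule $S$ of $fY$.
\item[(b)] $v$ is a sum of positive imaginary roots.
\item[(c)] $\eu{w_Y}v>0$ and $q(w_Y)\le0$.
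\end{itemize}
\end{lem}

\begin{proof}
We begin with three observations. First, $rY\subset rX$. The quotient $R=rX/rY$ satisfies $[R]=u$ and $[\tau R]=v$, by Lemma \ref{lem halves} (c).

Second, $fX\neq0$. Otherwise $v=-[fY]$ with $fY$ rigid and non-zero, which contradicts $q(v)\le0$. Hence $\Hom_A(R,tX)=0$, by Lemma \ref{lem exc} (a).

Third, (H) gives $\Ext^1_A(Y,fX)=0=\Ext^1_A(tY,fX)$. Together with $\Hom_A(tY,fX)=0$ and $\eu{tY}{fY}=0$, this implies
\begin{equation}\label{eq sub}
\eu{tY}v=0,\qquad\Ext^1_A(fY,fX)=0.
\end{equation}

(a) Let $U=(Y\cap tX)/tY$ be the kernel of the morphism $fY\to fX$ induced by the inclusion. Suppose first that $S\subset U$, and write $S=S'/tY$ with $S'\subset tX$. Then $\Hom_A(R,S')=0$. By \eqref{eq sub} and \eqref{eq main},
\[
\eu Sv=\eu{S'}v=-\eu R{S'}\geq0.
\]

Now suppose that (a) fails, and let $S\subset fY$ be minimal with $\eu Sv<0$. By minimality, each non-zero quotient $\overline S$ of $S$ satisfies $\eu{\overline S}v<0$, hence does not embed in $U$. Thus $\Hom_A(S,U)=0$, and $\Hom_A(S,fY)$ embeds in $\Hom_A(S,fX)$. Moreover, $\Ext^1_A(S,fX)=0$ by \eqref{eq sub} and (H). Therefore
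\[
\eu Sv=\dim\Hom_A(S,fX)-\eu S{fY}\geq0,
\]
a contradiction.

(b) By (a) and Proposition \ref{prop general} (b), the module $fX$ has a quotient $V'$ of dimension vector $v$. By (H), $\Ext^1_A(X,V')=0$.

The module $\tau R$ also has dimension vector $v$. It satisfies $\Ext^1_A(cY,\tau R)=0$, by Lemma \ref{lem halves} (c). In the exact sequence
\[
\Hom_A(rY,cX)\to\Ext^1_A(R,cX)\to\Ext^1_A(rX,cX)
\]
the outer terms vanish, so $\Hom_A(cX,\tau R)\cong D\Ext^1_A(R,cX)=0$.

Thus each of the conditions
\[
\Ext^1_A(X,V)=0,\qquad\Ext^1_A(cY,V)=0,\qquad\Hom_A(cX,V)=0
\]
defines a non-empty open set of representations $V$ of dimension vector $v$. We choose $V=\bigoplus_jV_j$ satisfying all three and decomposing as in Proposition \ref{prop general} (a). Since $tY\subset tX\subset X$, we have $\Ext^1_A(tX,V)=0=\Ext^1_A(tY,V)$. Then \eqref{eq sub} gives $\Hom_A(tY,V)=0$.

By \eqref{eq main}, we have $(v,z)=\eu{v-u}z$ for all $z$. As $v-u=[cX]+[tY]-[cY]-[tX]$, we obtain
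\[
(v,V_j)=\eu{cX}{V_j}+\eu{tY}{V_j}-\eu{cY}{V_j}-\eu{tX}{V_j}\le0.
\]
Indeed, the Hom-spaces vanish in the first two terms and the Ext-spaces in the last two. On the other hand, $(v,V_j)\geq2q(V_j)$ by the choice of the decomposition. So every root $[V_j]$ is imaginary.

(c) Since $rX$ is rigid, (H) gives $\Ext^1_A(rX,R)=0=\Ext^1_A(rY,R)$. In particular, $\Hom_A(rY,R)$ maps onto $\Ext^1_A(R,R)$. The latter is non-zero, because $R\neq0$ and $q(R)=q(v)\le0$. Hence
\[
\eu{\tau rY}v=\eu{rY}R=\dim\Hom_A(rY,R)>0.
\]
Adding $\eu{fY}v\geq0$, which holds by (a), we get $\eu{w_Y}v>0$.

Finally, $\eu{fY}{\tau rY}=-\eu{rY}{fY}$, so Lemma \ref{lem exc} (b) gives
\[
q(w_Y)=1+\eu{\tau rY}{fY}=1+\eu{\tau rY}{fX}-\eu{\tau rY}v.
\]
Here $\eu{\tau rY}{fX}\le0$, by Lemma \ref{lem halves} (c). Therefore $q(w_Y)\le0$.
\end{proof}

\subsection{Main result}
We return to an arbitrary algebraically closed field $k$.

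\begin{thm}\label{thm main}
Let $B$ be a cluster-tilted algebra. Two indecomposable $\tau$-rigid $B$-modules with the same dimension vector are isomorphic.
\end{thm}

\begin{proof}
The Dynkin case is proved in \cite{GP,R}, so we assume that $A=kQ$ is representation-infinite. By Lemma \ref{lem slice}, it suffices to prove the following: if $T$ is a tilting $A$-module and $X,Y\notin\add T$ are exceptional modules with $d_i(X)=d_i(Y)$ for all $i$, then $[X]=[Y]$.

The dimension vectors of the exceptional representations of $Q$ do not depend on the field, and neither do the dimensions of the Hom- and Ext-spaces between them \cite{CB1}. We may therefore assume that $k=\CC$.

Suppose that $X\not\cong Y$. By Lemma \ref{lem ineq} (b) and Proposition \ref{prop mono}, one of these modules is a submodule or a quotient of the other. Our hypotheses are symmetric in $X$ and $Y$. They are also preserved on replacing $A,T,X,Y$ by $A^{\mathrm{op}},DT,DX,DY$. So we may assume that $Y$ is a submodule of $X$.

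Define $v$ as in Subsection \ref{sect compare}. By Lemma \ref{lem zero}, $v\neq0$, and by Lemma \ref{lem imag} (b), $v$ is a sum of positive imaginary roots. By Lemmas \ref{lem root} and \ref{lem imag} (c), $w_Y$ is a positive rational multiple of a positive imaginary root. By \eqref{eq cons} and Lemma \ref{lem root}, $w_Y+2v=w_X$ is a rational multiple of a root. By Lemma \ref{lem ineq} (c), $(w_Y,v)\geq-q(v)$. Lemma \ref{lem cone} now gives $\eu{w_Y}v=0$, which contradicts Lemma \ref{lem imag} (c).
\end{proof}

\subsection{Application to cluster algebras}
Once an initial seed is fixed, each cluster variable has an $F$-polynomial in variables $y_1,\dots,y_n$, see \cite{FZ}. Its \emph{$f$-vector} lists the degrees of this polynomial in the $y_i$. The \emph{$F$-matrix} of a cluster has the $f$-vectors of its variables as columns.

\begin{cor}\label{cor F}
Consider the cluster algebra of a connected acyclic quiver, with an arbitrary initial seed.
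\begin{itemize}
\item[(a)] Distinct non-initial cluster variables have distinct $f$-vectors.
\item[(b)] Two clusters whose $F$-matrices agree up to the order of the columns are equal as sets.
\end{itemize}
\end{cor}

\begin{proof}
Let $\tilde T$ be the tilting object corresponding to the initial seed under the bijection of \cite{CK}. By \cite[Section 6]{FK}, the variable corresponding to an indecomposable rigid object $\tilde X$ has $f$-vector $(\dim\Ext^1_\CA(\tilde T_i,\tilde X))_i$. Thus (a) follows from Theorem \ref{thm main}.

The non-zero columns of an $F$-matrix are those of the non-initial variables, and by (a) they determine these variables. Since tilting objects are maximal rigid, the $i$-th initial variable belongs to a cluster exactly when the $i$-th row of its $F$-matrix is zero. This proves (b).
\end{proof}

\section{Decomposable modules in wild type}

One may ask whether Theorem \ref{thm main} extends to all $\tau$-rigid modules, as it does in Dynkin type \cite{FG2}. The next example shows that it does not, even if one of the two modules is indecomposable.

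\begin{exmp}
Let $Q$ be the quiver $1\to2\rightrightarrows3$. We denote exceptional modules by their dimension vectors. Let $U_1=(0,1,0)$ and $U_2=(0,2,1)$. Then $\tilde T=P_1[1]\oplus U_1\oplus U_2$ is a tilting object. The modules
\[
X=(2,2,3),\qquad Y=(1,1,2)\oplus(1,0,0)
\]
are rigid. Both are generated at the vertex $1$, and both restrict to preprojective representations of the Kronecker quiver, over which the $U_i$ are injective. So there are no non-zero morphisms between $X\oplus Y$ and the $U_i$, in either direction. By \eqref{eq ext}, if $Z$ is a summand of $X\oplus Y$, then $\Ext^1_\CA(\tilde T,Z)$ has dimension vector $(\dim Z_1,-(U_1,Z),-(U_2,Z))$. We obtain $(2,4,6)$ for $X$, and $(1,3,4)+(1,1,2)=(2,4,6)$ for $Y$.
\end{exmp}

The same phenomenon occurs in all wild types of rank at least three.

\begin{prop}
Let $A=kQ$ be wild, with at least three simple modules. Then there is a tilting object $\tilde T$ in $\CA$ such that $\End_\CA\tilde T$ has two non-isomorphic $\tau$-rigid modules with the same dimension vector.
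\end{prop}

\begin{proof}
The quiver $Q$ has a proper full subquiver $Q'$ which is either Euclidean or consists of two vertices joined by $m\geq3$ arrows. Let $o$ be a vertex outside $Q'$ and adjacent to it. Reflections at sinks and sources do not change $\CA$, so we may assume that $o$ is a source.

Only finitely many indecomposable preprojective $kQ'$-modules are not sincere. We call a preprojective $kQ'$-module \emph{distant} if it has no non-zero morphism to any of these. All but finitely many indecomposable preprojective $kQ'$-modules are distant.

Let $U=\bigoplus_iU_i$ be a basic preprojective tilting $kQ'$-module. Then
\[
\tilde T=U\oplus\bigoplus_{j\notin Q'_0}P_j[1]
\]
is a tilting object. Let $M$ be a distant rigid $kQ'$-module and let $l$ be a large integer. We extend $M$ to an $A$-module $\widehat M$ by placing $k^l$ at $o$, with a surjective structure map $k^l\to\bigoplus_{o\to j}M_j$, and zero at the remaining vertices. The orbit of $\widehat M$ is open, so $\widehat M$ is rigid.

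The image of a morphism $\widehat M\to U$ is a preprojective quotient of $M$ which vanishes at the neighbours of $o$. Since $M$ is distant, $\Hom_A(\widehat M,U)=0$. In particular, $\widehat M$ has no non-zero summand in $\add\tilde T$. Also $\Ext^1_A(U_i,\widehat M)\cong\Ext^1_A(U_i,M)$, because $\widehat M/M$ is a direct sum of copies of the simple injective module $S_o$. By \eqref{eq ext},
\[
\dim\Ext^1_\CA(U_i,\widehat M)=-\psi_i(M)-l\eu{S_o}{U_i},
\]
where $\psi_i(M)=\eu M{U_i}-\dim\Ext^1_A(U_i,M)$. The other coordinates of the dimension vector of $\Ext^1_\CA(\tilde T,\widehat M)$ depend only on $l$. It thus suffices to find $U$ and two non-isomorphic distant rigid modules $M,M'$ with $\psi(M)=\psi(M')$, and to use the same $l$ for both.

Suppose that $Q'$ is Euclidean, with null root $\delta$. Choose distinct distant indecomposable modules $M,M'$ in one $\tau$-orbit such that $[M']-[M]\in\mathbb{Z}\delta$. Take $U=\tau^{-j}(kQ')$, computed over $kQ'$, with $j$ so large that $\Hom_A(U,M\oplus M')=0$. Then $\psi_i(M)=(M,U_i)=(M',U_i)=\psi_i(M')$.

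In the other case, let $U_{-1},U_0,U_1,U_2$ be consecutive distant indecomposable preprojective modules, and take $U=U_1\oplus U_2$. For $s=0,1,2,3$, the numbers $\eu{U_j}{U_{j+s}}$ are $1,\,m,\,m^2-1,\,m^3-2m$, and the dimensions of $\Ext^1_A(U_{j+s},U_j)$ are $0,\,0,\,1,\,m$. Hence
\[
\psi(U_1)=(1,m),\quad\psi(U_0)=(m,m^2-2),\quad\psi(U_{-1})=(m^2-2,m^3-3m).
\]
The rigid modules $M=U_{-1}^{2}$ and $M'=U_0^{m}\oplus U_1^{m^2-4}$ therefore satisfy $\psi(M)=\psi(M')$.
\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.

\bibitem[ABS1]{ABS1} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as trivial extensions, Bull. London Math. Soc. 40 (2008), 151--162.

\bibitem[ABS2]{ABS2} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras and slices, J. Algebra 319 (2008), 3464--3479.

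\bibitem[AD]{AD} I. Assem and G. Dupont, Modules over cluster-tilted algebras determined by their dimension vectors, Comm. Algebra 41 (2013), 4711--4721.

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, Elements of the representation theory of associative algebras, Vol. 1, Cambridge University Press, 2006.

\bibitem[BH]{BH} B. Brink and R. B. Howlett, A finiteness property and an automatic structure for Coxeter groups, Math. Ann. 296 (1993), 179--190.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR1]{BMR1} A. B. Buan, B. Marsh and I. Reiten, Cluster-tilted algebras, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[BMR2]{BMR2} A. B. Buan, B. Marsh and I. Reiten, Denominators of cluster variables, J. London Math. Soc. 79 (2009), 589--611.

\bibitem[CK]{CK} P. Caldero and B. Keller, From triangulated categories to cluster algebras II, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.

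\bibitem[Cao]{Cao} P. Cao, Newton polytopes in cluster algebras and $\tau$-tilting theory, arXiv:2602.07929.

\bibitem[CB1]{CB1} W. Crawley-Boevey, Rigid integral representations of quivers, in: Representation theory of algebras (Cocoyoc, 1994), CMS Conf. Proc. 18 (1996), 155--163.

\bibitem[CB2]{CB2} W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, Amer. J. Math. 122 (2000), 1027--1037.

\bibitem[CB3]{CB3} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001), 257--293.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. 143 (2007), 112--164.

\bibitem[FG1]{FG1} C. Fu and S. Geng, On indecomposable $\tau$-rigid modules for cluster-tilted algebras of tame type, J. Algebra 531 (2019), 249--282.

\bibitem[FG2]{FG2} C. Fu and S. Geng, On denominator conjecture for cluster algebras of finite type, arXiv:2409.10914.

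\bibitem[FK]{FK} C. Fu and B. Keller, On cluster algebras with coefficients and 2-Calabi-Yau categories, Trans. Amer. Math. Soc. 362 (2010), 859--895.

\bibitem[GP]{GP} S. Geng and L. Peng, The dimension vectors of indecomposable modules of cluster-tilted algebras and the Fomin-Zelevinsky denominators conjecture, Acta Math. Sin. (Engl. Ser.) 28 (2012), 581--586.

\bibitem[G]{G} Y. Gyoda, Relation between $f$-vectors and $d$-vectors in cluster algebras of finite type or rank 2, Ann. Comb. 25 (2021), 573--594.

\bibitem[GY]{GY} Y. Gyoda and T. Yurikusa, $F$-matrices of cluster algebras from triangulated surfaces, Ann. Comb. 24 (2020), 649--695.

\bibitem[HR]{HR} D. Happel and C. M. Ringel, Tilted algebras, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[K1]{K1} V. G. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980), 57--92.

\bibitem[K2]{K2} V. G. Kac, Infinite root systems, representations of graphs and invariant theory II, J. Algebra 78 (1982), 141--162.

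\bibitem[R]{R} C. M. Ringel, Cluster-concealed algebras, Adv. Math. 226 (2011), 1513--1537.

\bibitem[S]{S} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992), 46--64.

\end{thebibliography}

\end{document}
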